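\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title{Orbit sums, mesh relations and Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang proved that, for suitable actions of a cyclic $p$-group on a finite acyclic quiver in characteristic $p$, the skew group algebra of the preprojective algebra is Morita equivalent to a generalized preprojective algebra, compatibly with the folding of Weyl groups. We give a short proof, in which the equivalence is explicit and no homological algebra is needed. When the loops act as generators of the stabilizers, each mesh relation becomes an ordinary preprojective relation up to a unit. In characteristic $p$, subtracting the identity makes the loops nilpotent and leaves the mesh relations unchanged.
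\end{abstract}

\maketitle

\section{Introduction}

Preprojective algebras reach symmetrizable Cartan matrices in two ways. One may unfold the matrix to a quiver with a group action, or one may use the generalized preprojective algebra of Geiss, Leclerc and Schr\"oer \cite{GLS}. Chen and Wang \cite{CW} connected the two constructions by a Morita equivalence. Our purpose is to prove their theorem by comparing the defining relations directly.

Fix a field $\K$ and a finite acyclic quiver $Q$, with Weyl group $W(Q)$ and preprojective algebra $\Pi(Q)$. The ideals $I_v=\Pi(Q)(1-e_v)\Pi(Q)$, for $v\in Q_0$, generate a monoid under multiplication. By \cite[Theorem~III.1.9]{BIRS} and \cite[Theorem~2.14]{Miz}, sending a reduced expression $s_{v_1}\cdots s_{v_n}$ to $I_{v_1}\cdots I_{v_n}$ defines a bijection
$$\Theta_Q\colon W(Q)\longrightarrow \langle I_v\mid v\in Q_0\rangle.$$

Suppose that a finite group $G$ acts on $Q$. We choose a set $\Lambda\subseteq Q_0$ of representatives for the orbits of vertices, and write $\bi$ for the orbit of $i\in\Lambda$. The action determines a Cartan triple $(C,D,\Omega)$ indexed by $\Lambda$, and hence a Weyl group $W(C)$ and a generalized preprojective algebra $\Pi=\Pi(C,D,\Omega)$. Put $L_i=\Pi(1-e_i)\Pi$. By \cite[Theorem~4.7]{FG}, sending a reduced expression $r_{i_1}\cdots r_{i_n}$ to $L_{i_1}\cdots L_{i_n}$ defines a bijection
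$$\Theta_C\colon W(C)\longrightarrow \langle L_i\mid i\in \Lambda\rangle.$$

The two Weyl groups are related by the folding isomorphism \cite{St, Hee}
$$\psi\colon W(C)\longrightarrow W(Q)^G,\qquad r_i\mapsto s_\bi=\prod_{v\in\bi}s_v,$$
where a superscript $G$ indicates fixed points. Since $G$ permutes the $s_v$ and the $I_v$ in the same way, $\Theta_Q$ is equivariant and restricts to a bijection $\Theta_Q^G$ between the fixed points. Thus we have a bijection
$$\Psi=\Theta_Q^G\circ\psi\circ\Theta_C^{-1}\colon \langle L_i\mid i\in \Lambda\rangle\longrightarrow \langle I_v\mid v\in Q_0\rangle^G.$$

We will consider actions whose stabilizers satisfy
\begin{equation}\tag{$*$}
G_\alpha=G_{s(\alpha)}\cap G_{t(\alpha)}\quad\mbox{for every arrow $\alpha$ of $Q$.}
\end{equation}
The presentation of $\Pi$ has a loop $\varepsilon_i$ at each vertex, with $\varepsilon_i^{c_i}=0$ for $c_i=|G_i|$. Let $\Pi'$ be the algebra obtained by imposing $\varepsilon_i^{c_i}=e_i$ instead, and keeping all the other relations. It describes the skew group algebra $\Pi(Q)\#G$ in every characteristic; see Proposition~\ref{prop:res}.

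\vskip 5pt
\noindent{\bf Proposition~A.} \emph{If $G$ is cyclic and $(*)$ holds, then $M\mapsto\bigoplus_{i\in\Lambda}e_iM$ gives an equivalence $\Pi(Q)\#G\Mod\rightarrow\Pi'\Mod$.}
\vskip 5pt

For a $p$-group in characteristic $p$, the substitution $\varepsilon_i\mapsto\varepsilon_i-e_i$ identifies $\Pi$ with $\Pi'$. This leads to the theorem of Chen and Wang \cite[Theorem~B]{CW}; see Theorem~\ref{thm:main}.

\vskip 5pt
\noindent{\bf Theorem~B.} \emph{If $\K$ has characteristic $p>0$, $G$ is a cyclic $p$-group and $(*)$ holds, then there is a Morita equivalence
$$F\colon \Pi(Q)\#G\Mod\longrightarrow \Pi(C,D,\Omega)\Mod$$
satisfying $\Phi_F(I\#G)=\Psi^{-1}(I)$ for all $I\in\langle I_v\mid v\in Q_0\rangle^G$.}
\vskip 5pt

Here, $\Phi_F$ is the correspondence of two-sided ideals attached to $F$, which is recalled in Section~3.

The proof in \cite{CW} passes through the algebra $H=H(C,D,\Omega)$ of \cite{GLS}. It starts from a Morita equivalence between $\K Q\#G$ and $H$, obtained in \cite{CW20, CW21} by means of EI categories. It then uses the description of $\Pi$ as the tensor algebra of an Ext-bimodule over $H$ \cite[Theorem~1.6]{GLS}, and shows that such tensor algebras respect skew group algebras and Morita equivalences. The ideals are compared through Weyl monoids. We use none of these results. Two observations take their place. First, after each reversed arrow is multiplied by a generator of its stabilizer, the inner sum in a mesh relation is a sum over an orbit, up to a unit that depends only on the vertex; see (\ref{equ:orbit}). Second, in characteristic $p$ this inner sum is an iterated commutator with $\varepsilon_i$, so that it is unchanged by a translation of $\varepsilon_i$; see (\ref{equ:poly}). Apart from the bijections $\Theta_Q$, $\Theta_C$ and $\psi$, which are needed to state the theorem, we quote only textbook facts on Weyl groups and Morita equivalences.

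Several ingredients come from earlier work. Restriction to representatives of the vertex orbits is the method of Reiten and Riedtmann \cite{RR}. Demonet \cite{Dem} applied it to preprojective algebras when $|G|$ is invertible in $\K$. The idea of trading generators of cyclic $p$-groups for nilpotent loops is taken from the treatment of $H$ in \cite{CW20, CW21}. The result closest to our isomorphism $\Pi\simeq\Pi'$ is due to Hu \cite{Hu}, who describes preprojective algebras of EI quivers as tensor algebras of Ext-bimodules and, building on \cite{CW20}, identifies those of Cartan type with generalized preprojective algebras. For an involution of a quiver of type $A$, the Morita equivalence in Theorem~B was found independently in \cite{KKKMM}.

Section~2 constructs the equivalence. Section~3 contains three elementary lemmas on ideals and reduced expressions. In Section~4, we deduce Theorem~B and work out an example.

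Modules are left modules of arbitrary dimension, ideals are two-sided, and functors are $\K$-linear. An arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$, and paths are composed from right to left. In a skew group algebra we write $ag$ for $a\#g$, so that $gag^{-1}=g(a)$.

\section{Skew group algebras and mesh relations}

In this section, we write down the presentations of the algebras, prove Proposition~A, and compare $\Pi'$ with $\Pi$.

\subsection{The presentations}

The double quiver $\overline{Q}$ has a reversed arrow $\alpha^*$ for each $\alpha\in Q_1$. We put $\alpha^{**}=\alpha$, $\sgn(\alpha)=1$ and $\sgn(\alpha^*)=-1$. The algebra $\Pi(Q)$ is the quotient of $\K\overline{Q}$ by the relations
$$\rho_v=\sum_{\gamma\in\overline{Q}_1,\; t(\gamma)=v}\sgn(\gamma)\,\gamma\gamma^*\qquad (v\in Q_0).$$
The group $G$ acts on $\overline{Q}$ by $g(\alpha^*)=g(\alpha)^*$, and $g(\rho_v)=\rho_{g(v)}$.

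Every path in the quotient quiver $Q/G$ lifts to $Q$, so $Q/G$ is acyclic. In particular, no arrow joins two vertices of one orbit, and all arrows of $Q$ between two orbits $\bi\neq\bj$ have the same direction. Let $N_{ij}$ be their number. The \emph{associated Cartan triple} consists of $C=(c_{ij})_{i,j\in\Lambda}$, $D=\mathrm{diag}(c_i)_{i\in\Lambda}$ and $\Omega\subseteq\Lambda\times\Lambda$, where
$$c_{ii}=2,\qquad c_{ij}=-N_{ij}/|\bj|\quad(i\neq j),\qquad c_i=|G_i|,$$
and $(i,j)\in\Omega$ exactly when $Q$ has an arrow from $\bj$ to $\bi$. We abbreviate
$$d_{ij}=c_i/\gcd(c_i,c_j).$$

The quiver $\widetilde{Q}$ has vertex set $\Lambda$ and a loop $\varepsilon_i$ at each vertex. For each $(i,j)\in\Omega$, it has $\gcd(c_{ij},c_{ji})$ arrows $a\colon j\rightarrow i$ of sign $1$, each with a reversed arrow $a^*\colon i\rightarrow j$ of sign $-1$. Again, $a^{**}=a$.

\begin{defn}
The \emph{generalized preprojective algebra} $\Pi=\Pi(C,D,\Omega)$ of \cite{GLS} is the quotient of $\K\widetilde{Q}$ by the following relations, for all $i\in\Lambda$.
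\begin{enumerate}
\item[(P1)] $\varepsilon_i^{c_i}=0$.
\item[(P2)] $\varepsilon_i^{d_{ij}}a=a\varepsilon_j^{d_{ji}}$ for each arrow $a\colon j\rightarrow i$ with $j\neq i$.
\item[(P3)] The mesh relation $\mu_i=0$, where
$$\mu_i=\sum_{j\neq i}\;\sum_{a\colon j\rightarrow i}\sgn(a)\sum_{k=0}^{d_{ij}-1}\varepsilon_i^k\,aa^*\,\varepsilon_i^{d_{ij}-1-k}.$$
\end{enumerate}
The algebra $\Pi'$ is the quotient of $\K\widetilde{Q}$ by (P2), (P3) and
\begin{enumerate}
\item[(P1$'$)] $\varepsilon_i^{c_i}=e_i$.
\end{enumerate}
\end{defn}

\subsection{Restriction to orbit representatives}

In this subsection, $G$ is cyclic with a generator $\sigma$, and $(*)$ holds. For a vertex or an arrow $x$ of $\overline{Q}$, the stabilizer $G_x$ depends only on the orbit of $x$, and is generated by $\sigma_x=\sigma^{[G:G_x]}$.

Let $\alpha$ be an arrow of $\overline{Q}$ from $\bj$ to $\bi$. By $(*)$, the group $G_\alpha=G_i\cap G_j$ has order $\gcd(c_i,c_j)$. Hence
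\begin{equation}\label{equ:stab}
[G_i:G_\alpha]=d_{ij}\qquad\mbox{and}\qquad \sigma_i^{d_{ij}}=\sigma_\alpha=\sigma_j^{d_{ji}}.
\end{equation}
The orbit of $\alpha$ has $\mathrm{lcm}(|\bi|,|\bj|)$ elements. So the number of orbits of arrows of $\overline{Q}$ from $\bj$ to $\bi$ is
$$N_{ij}/\mathrm{lcm}(|\bi|,|\bj|)=\gcd(c_{ij},c_{ji}).$$
Choose a set $R$ of representatives for the orbits of arrows of $\overline{Q}$, with $R^*=R$. By the count above, we may label the arrows of $\widetilde{Q}$ other than the loops as $a_\alpha$, for $\alpha\in R$, so that $a_\alpha$ goes from $j$ to $i$ when $\alpha$ goes from $\bj$ to $\bi$, and so that $a_{\alpha^*}=a_\alpha^*$ and $\sgn(a_\alpha)=\sgn(\alpha)$.

\begin{prop}\label{prop:res}
Over any field $\K$, there is an equivalence
$$F'\colon\Pi(Q)\#G\Mod\longrightarrow\Pi'\Mod$$
such that $e_iF'(M)=e_iM$ for all $M$ and all $i\in\Lambda$.
\end{prop}

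\begin{proof}
We match the three families of relations one at a time.

\vskip 3pt
\emph{Step 1.} Let $\mathcal{C}$ be the category of $\K G$-modules with a grading $M=\bigoplus_{v\in Q_0}M_v$ such that $gM_v=M_{g(v)}$. Its morphisms are the graded $\K G$-linear maps. For such an $M$, the action map $\K G\otimes_{\K G_i}M_i\rightarrow\bigoplus_{v\in\bi}M_v$ is bijective. Therefore,
$$\mathcal{C}\longrightarrow\prod_{i\in\Lambda}\K G_i\Mod,\qquad M\mapsto (M_i)_{i\in\Lambda},$$
is an equivalence, with induction as a quasi-inverse. We let $\varepsilon_i$ act on $M_i$ as $\sigma_i$. In this way, a $\K G_i$-module is the same as a vector space with an operator satisfying (P1$'$).

\vskip 3pt
\emph{Step 2.} A $\K\overline{Q}\#G$-module is an object $M$ of $\mathcal{C}$ together with linear maps $M_\gamma\colon M_{s(\gamma)}\rightarrow M_{t(\gamma)}$, for $\gamma\in\overline{Q}_1$, such that $M_{g(\gamma)}=gM_\gamma g^{-1}$. These maps are determined by the $M_\alpha$ with $\alpha\in R$. The only constraint on $M_\alpha$ is that it commute with $\sigma_\alpha$, since this says precisely that $gM_\alpha g^{-1}$ depends only on the arrow $g(\alpha)$.

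For each vertex $v$, choose $g_v\in G$ with $g_v(v)\in\Lambda$. For $\alpha\in R$ going from $\bj$ to $\bi$, we let $a_\alpha$ act as
\begin{equation}\label{equ:X}
X_\alpha=g_{t(\alpha)}M_\alpha\, g_{s(\alpha)}^{-1}\tau_\alpha\colon M_j\longrightarrow M_i,
\qquad
\tau_\alpha=\begin{cases}1&\mbox{if }\alpha\in Q_1,\\ \sigma_\alpha^{-1}&\mbox{otherwise.}\end{cases}
\end{equation}
Group elements act invertibly, so $M_\alpha\mapsto X_\alpha$ is a bijection from $\mathrm{Hom}_\K(M_{s(\alpha)},M_{t(\alpha)})$ to $\mathrm{Hom}_\K(M_j,M_i)$. As $G$ is abelian, $M_\alpha$ commutes with $\sigma_\alpha$ if and only if $X_\alpha$ does. By (\ref{equ:stab}), the latter condition is (P2).

A morphism in $\mathcal{C}$ between two $\K\overline{Q}\#G$-modules commutes with $G$. Hence it commutes with all the arrows if and only if it commutes with those in $R$, if and only if its restriction to $\bigoplus_{i\in\Lambda}M_i$ commutes with all the $a_\alpha$. Thus the equivalence in Step~1 lifts to an equivalence from $\K\overline{Q}\#G\Mod$ to the category of representations of $\widetilde{Q}$ satisfying (P1$'$) and (P2).

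\vskip 3pt
\emph{Step 3.} Let $\alpha\in R$ go from $\bj$ to $\bi$. Put $d=d_{ij}$ and $\beta=g_{t(\alpha)}(\alpha)$, so that $t(\beta)=i$. The element $\tau_\alpha$ commutes with $M_{\alpha^*}$, and $\tau_\alpha\tau_{\alpha^*}=\sigma_\alpha^{-1}=\sigma_i^{-d}$. So (\ref{equ:X}) gives
$$X_\alpha X_{\alpha^*}=g_{t(\alpha)}M_\alpha M_{\alpha^*}\,g_{t(\alpha)}^{-1}\,\sigma_i^{-d}=M_\beta M_{\beta^*}\,\sigma_i^{-d}.$$
The arrows in $G\alpha$ which end at $i$ form the $G_i$-orbit of $\beta$. By (\ref{equ:stab}), they are the $d$ distinct arrows $\sigma_i^k(\beta)$ with $0\leq k<d$. Consequently,
\begin{equation}\label{equ:orbit}
\begin{aligned}
\sum_{k=0}^{d-1}\sigma_i^kX_\alpha X_{\alpha^*}\sigma_i^{d-1-k}
&=\Big(\sum_{k=0}^{d-1}\sigma_i^kM_\beta M_{\beta^*}\sigma_i^{-k}\Big)\sigma_i^{-1}\\
&=\Big(\sum_{\gamma\in G\alpha,\; t(\gamma)=i}M_\gamma M_{\gamma^*}\Big)\sigma_i^{-1}.
\end{aligned}
\end{equation}
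Multiply by $\sgn(\alpha)$ and sum over all $\alpha\in R$ ending in $\bi$. We find that $\mu_i$ acts on $M_i$ as $\rho_i\sigma_i^{-1}$. Since $\rho_{g(i)}=g\rho_ig^{-1}$, the relations (P3) hold if and only if every $\rho_v$ annihilates $M$, that is, if and only if $M$ is a $\Pi(Q)\#G$-module. So the equivalence in Step~2 restricts to the desired $F'$.
\end{proof}

\subsection{Translation of the loops}

The characteristic of $\K$ matters only in the next lemma; compare \cite{CW20} and \cite[Theorem~B]{Hu}.

\begin{lem}\label{lem:shift}
Suppose that $\K$ has characteristic $p>0$ and that each $c_i$ is a power of $p$. Let $\theta$ be the automorphism of $\K\widetilde{Q}$ which sends each $\varepsilon_i$ to $\varepsilon_i-e_i$, and fixes the vertices and the other arrows. Then $\theta$ induces an isomorphism $\Pi\rightarrow\Pi'$.
\end{lem}

\begin{proof}
Each $d_{ij}$ is a power of $p$, possibly $1$. For any power $d$ of $p$, we have
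\begin{equation}\label{equ:poly}
(x-1)^d=x^d-1\qquad\mbox{and}\qquad\sum_{k=0}^{d-1}x^ky^{d-1-k}=\frac{x^d-y^d}{x-y}=(x-y)^{d-1}
\end{equation}
in $\K[x,y]$. By the first identity, $\theta$ sends $\varepsilon_i^{c_i}$ to $\varepsilon_i^{c_i}-e_i$ and fixes $\varepsilon_i^{d_{ij}}a-a\varepsilon_j^{d_{ji}}$. The second identity shows that $\sum_k x^ky^{d-1-k}$ is unchanged when $(x,y)$ is replaced by $(x-1,y-1)$. Take for $x$ and $y$ the left and right multiplications by $\varepsilon_i$ on $e_i\K\widetilde{Q}e_i$, which commute, and evaluate at $aa^*$. It follows that $\theta$ fixes each inner sum in $\mu_i$. Hence $\theta$ carries the defining relations of $\Pi$ onto those of $\Pi'$.
\end{proof}

\section{Ideal monoids and Weyl groups}

In this section, we prove the standard facts needed to follow ideals through the equivalence. The finite group $G$ is arbitrary.

Let $F\colon A\Mod\rightarrow B\Mod$ be an equivalence. By Morita's theorem \cite[Chapter~II, \S3]{Bass}, we have $F\simeq P\otimes_A-$ for a $B$-$A$-bimodule $P$. Moreover, there are an $A$-$B$-bimodule $P'$ and bimodule isomorphisms $P\otimes_AP'\simeq B$ and $P'\otimes_BP\simeq A$ which, written as products, are associative. For an ideal $J$ of $A$, the corresponding ideal of $B$ is defined by
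$$\Phi_F(J)=PJP'.$$

\begin{lem}\label{lem:Morita}
The map $\Phi_F$ is an isomorphism between the monoids of ideals. An ideal $J$ annihilates an $A$-module $M$ if and only if $\Phi_F(J)$ annihilates $F(M)$.
\end{lem}

\begin{proof}
Since $P'P=A$ and $PP'=B$, the map $\Phi_F$ is multiplicative and has the inverse $L\mapsto P'LP$. Also, $\Phi_F(J)P=PJ$. Hence $\Phi_F(J)F(M)$ is the image of the monomorphism $F(JM)\rightarrow F(M)$, and it vanishes exactly when $JM$ does.
\end{proof}

\begin{lem}\label{lem:orbit}
For $i\in\Lambda$, the product $I_\bi=\prod_{v\in\bi}I_v$, taken in any order, is the ideal of $\Pi(Q)$ generated by the $e_u$ with $u\notin\bi$. In particular, it is $G$-invariant.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by these $e_u$. Each of them is an idempotent lying in every factor $I_v$, so $J\subseteq I_\bi$. No arrow joins two vertices of $\bi$, so $\Pi(Q)/J$ is spanned by the orthogonal idempotents $e_v$ with $v\in\bi$. The image of $I_v$ is spanned by those other than $e_v$. The product of these images is zero, whence $I_\bi\subseteq J$.
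\end{proof}

The next lemma rests on the known fact that $\psi$ preserves reduced expressions \cite{Hee, GI}, for which we include the usual argument with roots. The group $W(C)$ acts on the lattice with basis $(\bar b_i)_{i\in\Lambda}$ by $r_i(\bar b_j)=\bar b_j-c_{ij}\bar b_i$. Each root $w(\bar b_i)$ is either positive or negative, and it is positive if and only if $\ell(wr_i)>\ell(w)$, where $\ell$ is the length; see \cite[Lemma~3.11]{Kac}. The same holds for $W(Q)$, which acts on the lattice with basis $(b_v)_{v\in Q_0}$ through the symmetric Cartan matrix of $Q$.

\begin{lem}\label{lem:reduced}
If $w=r_{i_1}\cdots r_{i_n}$ is reduced, then $\Theta_Q(\psi(w))=I_{\bi_1}\cdots I_{\bi_n}$.
\end{lem}

\begin{proof}
Define a map $f$ between the two lattices by $f(b_v)=\bar b_j$ for $v\in\bj$. If $v\in\bi$, then $s_\bi(b_v)=-b_v$. If $v\in\bj\neq\bi$, then exactly $N_{ij}/|\bj|=-c_{ij}$ arrows of $Q$ join $v$ to $\bi$, so $f(s_\bi(b_v))=\bar b_j-c_{ij}\bar b_i$. Thus $fs_\bi=r_if$, and $f\psi(w')=w'f$ for all $w'\in W(C)$.

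Suppose that $\ell(w'r_i)>\ell(w')$. For each $v\in\bi$, the root $\psi(w')(b_v)$ is positive, because its image $w'(\bar b_i)$ under $f$ is positive. The reflections $s_u$ with $u\in\bi\setminus\{v\}$ fix $b_v$. So, when we multiply $\psi(w')$ on the right by the factors of $s_\bi$ one after another, each factor increases the length. By induction on $n$, the word $s_{\bi_1}\cdots s_{\bi_n}$ in the $s_v$ is reduced. Now apply the definition of $\Theta_Q$.
\end{proof}

\section{The main result}

In this section, we assemble the proof of Theorem~B, in the form of \cite[Theorem~7.2]{CW}.

\begin{thm}[Chen--Wang]\label{thm:main}
Let $\K$ have characteristic $p>0$. Let a cyclic $p$-group $G$ act on a finite acyclic quiver $Q$ subject to $(*)$, with associated Cartan triple $(C,D,\Omega)$. Then there is a Morita equivalence
$$F\colon \Pi(Q)\#G\Mod\longrightarrow \Pi(C,D,\Omega)\Mod$$
for which the square
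\[\xymatrix{
W(C)\ar[d]_-{\Theta_C}\ar[rr]^-{\psi} && W(Q)^G\ar[d]^-{\Theta_Q^G}\\
\langle L_i\mid i\in\Lambda\rangle && \langle I_v\mid v\in Q_0\rangle^G\ar[ll]_-{\Phi_F(-\#G)}
}\]
is commutative. Consequently, $\Psi$ is an isomorphism of monoids, and $\Psi^{-1}(I)=\Phi_F(I\#G)$ for all $I\in\langle I_v\mid v\in Q_0\rangle^G$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $F$ be the equivalence $F'$ of Proposition~\ref{prop:res}, followed by restriction along the isomorphism $\Pi\rightarrow\Pi'$ of Lemma~\ref{lem:shift}. Explicitly, $F(M)=\bigoplus_{i\in\Lambda}e_iM$, where $\varepsilon_i$ acts on $e_iM$ as $\sigma_i-1$ and the other arrows act by (\ref{equ:X}).

\vskip 3pt
\emph{Step 2.} Fix $i\in\Lambda$ and a $\Pi(Q)\#G$-module $M$. By Lemmas~\ref{lem:Morita} and~\ref{lem:orbit}, the ideal $\Phi_F(I_\bi\#G)$ annihilates $F(M)$ if and only if $e_uM=0$ for all $u\notin\bi$. Since $e_{g(j)}M=ge_jM$, this means that $e_jM=0$ for all $j\in\Lambda\setminus\{i\}$, that is, that $L_i$ annihilates $F(M)$. As $F$ is dense, the two ideals annihilate the same $\Pi$-modules. Testing on the quotient of $\Pi$ by each of them, we obtain
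$$\Phi_F(I_\bi\#G)=L_i.$$

\vskip 3pt
\emph{Step 3.} For $G$-invariant ideals $I$ and $I'$, we have $(I\#G)(I'\#G)=(II')\#G$. So $\Phi_F(-\#G)$ is a homomorphism of monoids. For a reduced expression $w=r_{i_1}\cdots r_{i_n}$, Lemma~\ref{lem:reduced} and Step~2 give
$$\Phi_F\big(\Theta_Q(\psi(w))\#G\big)=\Phi_F\big((I_{\bi_1}\cdots I_{\bi_n})\#G\big)=L_{i_1}\cdots L_{i_n}=\Theta_C(w).$$
Since $\Theta_C$, $\psi$ and $\Theta_Q^G$ are bijections, the bottom map takes its values in $\langle L_i\mid i\in\Lambda\rangle$, makes the square commute, and equals $\Psi^{-1}$. In particular, $\Psi$ is an isomorphism of monoids.
\end{proof}

\begin{rem}
By \cite[Proposition~A]{CW}, the bijection $\Psi$ is multiplicative for every finite group and every field. This also follows from Section~3. It suffices to check that $\Psi(JL_i)=\Psi(J)I_\bi$ for $J=\Theta_C(w)$. If $\ell(wr_i)>\ell(w)$, this is Lemma~\ref{lem:reduced}. Otherwise, $w$ has a reduced expression ending in $r_i$. The ideals $L_i$ and $I_\bi$ are generated by idempotents, and so equal their squares. Hence $JL_i=J$ and, by Lemma~\ref{lem:reduced} again, $\Psi(J)I_\bi=\Psi(J)$.
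\end{rem}

Both the translation and the factor $\tau_\alpha$ in (\ref{equ:X}) can be seen in a small case.

\begin{exm}
Take $p=2$, and let $G=\{1,\sigma\}$ act on the quiver
\[\xymatrix@R=14pt{2\ar[r]^-{\alpha} & 1 & 2'\ar[l]_-{\alpha'}\\ & 3\ar[u]_-{\beta}}\]
by exchanging $\alpha$ with $\alpha'$ and fixing $\beta$. With $\Lambda=\{1,2,3\}$, we have
$$C=\begin{pmatrix}2&-1&-1\\-2&2&0\\-1&0&2\end{pmatrix},\qquad D=\mathrm{diag}(2,1,2),\qquad \Omega=\{(1,2),(1,3)\}.$$
Choose $R=\{\alpha,\alpha^*,\beta,\beta^*\}$ and $g_1=g_2=g_3=1$, and write $a=a_\alpha$ and $b=a_\beta$. On $F(M)=e_1M\oplus e_2M\oplus e_3M$, the loops $\varepsilon_1$ and $\varepsilon_3$ act as $\sigma-1$ at their vertices, and $\varepsilon_2$ acts as zero. The arrows $a$, $a^*$, $b$ and $b^*$ act as $\alpha$, $\alpha^*$, $\beta$ and $\beta^*\sigma$, respectively. Thus $\mu_1=\varepsilon_1aa^*+aa^*\varepsilon_1+bb^*$ acts as
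$$(\sigma-1)\alpha\alpha^*+\alpha\alpha^*(\sigma-1)+\beta\beta^*\sigma=(\alpha'\alpha'^*+\alpha\alpha^*+\beta\beta^*)\sigma=\rho_1\sigma.$$
\end{exm}

\end{document}
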